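# A short proof of the Airy–Poisson edge transition for chiral non-Hermitian random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akemann and Bender showed that the rightmost eigenvalues of the chiral non-Hermitian Gaussian ensemble converge either to an interpolating Airy process or to a Poisson process, depending on the degree of non-Hermiticity. We give a short, complete proof of both limits, including convergence of the last particle. The Hardy–Hille formula expresses the kernel as one integral over a half circle. An elementary identity gives a Gaussian bound on the whole half circle, so dominated convergence applies in both regimes. No saddle point is computed and no asymptotics of orthogonal polynomials are used.

## 1. Introduction

### The theorem

Fix a real number $\nu>-1$ and a sequence $\tau=\tau_n\in[0,1)$. Write
$$N=2n,\qquad p=1+\tau,\qquad q=1-\tau,\qquad \sigma_n=N^{1/6}\sqrt q .$$
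Let $z_1,\dots,z_n$ be random points of the right half-plane with joint density proportional to
$$\prod_{j<k}|z_j^2-z_k^2|^2\prod_jW(z_j),\qquad 
W(z)=\frac{8n^{\nu+2}}{\pi pq}\,|z|^{2\nu+2}K_\nu\Big(\frac{N|z|^2}{pq}\Big)e^{N\tau\operatorname{Re}(z^2)/(pq)} .\tag{1}$$
For integer $\nu\ge0$, Osborn [O] showed that these are the eigenvalues with positive real part of the Dirac matrix
$$\begin{pmatrix}0&\sqrt p\,\mathsf P+\sqrt q\,\mathsf Q\\ \sqrt p\,\mathsf P^*-\sqrt q\,\mathsf Q^*&0\end{pmatrix}.$$
Here $\mathsf P,\mathsf Q$ are complex $n\times(n+\nu)$ matrices with density proportional to $e^{-2n\operatorname{Tr}(\mathsf P\mathsf P^*+\mathsf Q\mathsf Q^*)}$. As in [AB], the density (1) is our starting point.

For $\sigma\ge0$, $\zeta=(\xi,\eta)$ and $\zeta'=(\xi',\eta')$, the interpolating Airy kernel is
$$\mathcal A_\sigma(\zeta,\zeta')=\frac1{4\pi^{5/2}}\iint_{(\mathbb R+i\delta)^2}
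\frac{e^{-\frac12(\sigma u+\eta)^2+\frac i3u^3+i\xi u-\frac12(\sigma v-\eta')^2+\frac i3v^3+i\xi'v}}{-i(u+v)}\,du\,dv .\tag{2}$$
The integral converges absolutely and does not depend on $\delta>0$. The denominator is printed as $i(u+v)$ in [AB]. That is a sign misprint: the sign in (2) gives a nonnegative density and agrees with the real integral form in [AB, Proposition 4].

**Theorem** (Akemann–Bender [AB, Theorem 3], for integer $\nu$). *With $a,b,c$ as below, let $Z_n$ be the point process on $\mathbb R^2$ with points*
$$\big((\operatorname{Re}z_j-c)/a,\ \operatorname{Im}z_j/b\big),\qquad 1\le j\le n,$$
*and let $F_n$ be the distribution function of their largest first coordinate.*

**(i)** *Suppose $\sigma_n\to\sigma\in[0,\infty)$. Take*
$$a=N^{-2/3},\qquad b=\sigma_nN^{-2/3},\qquad c=p .$$
*Then $Z_n$ converges weakly to the determinantal process with kernel $\mathcal A_\sigma$, and $F_n$ converges pointwise to the last particle distribution of that process.*

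**(ii)** *Suppose $\sigma_n\to\infty$. Put $L=6\log\sigma_n$ and $g=\frac54\log L+\log\big(2\pi(p/2)^{3/4}\big)$. Take*
$$a=\Big(\frac p2\Big)^{1/2}\frac{\sigma_n}{L^{1/2}}N^{-2/3},\qquad 
b=\Big(\frac p2\Big)^{-1/4}\frac{\sigma_n^{5/2}}{L^{1/4}}N^{-2/3},\qquad 
c=p+a\Big(\frac L2-g\Big).$$
*Then $Z_n$ converges weakly to the Poisson process with intensity $\pi^{-1/2}e^{-\xi-\eta^2}$, and $F_n(\xi)\to e^{-e^{-\xi}}$ for every $\xi$.*

### Previous work

Bender [B] discovered this transition in the elliptic Ginibre ensemble. To my knowledge, [AB] contains the only previous proof of the full chiral theorem. It derives a double contour integral for the kernel and expands around two $n$-dependent saddle points, which merge in case (i). It refers to the analogous calculations in [B] for technical details, omits the proof of the integrable bounds needed for $F_n$, and treats $\tau_n\to0$ in a remark.

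Other methods are known for parts of the theorem.

- Byun and Noda [BN] use a second-order differential equation for the kernel and asymptotics of Laguerre polynomials. For $\nu>-1$ and constant $\sigma_n>0$, they obtain the local correlation functions corresponding to (i) for the points $z_j^2$.
- Ma and Meng [MM] prove the Gumbel limit at $\tau=0$, with a sharp rate and with $\nu$ allowed to depend on $n$.
- For the elliptic Ginibre ensemble, Ameur and Byun [AmB] and Akemann, Duits and Molag [ADM] give other derivations of the interpolating Airy limit.

Extracting the kernel from a generating function by a single contour integral is the starting point of [ADM], where Hermite polynomials are treated by steepest descent. We borrow that starting point.

### What is new

The contribution is a simpler proof of the whole theorem. It rests on three observations.

1. One half circle, independent of the arguments of the kernel, suffices. The identity (9) controls the integrand along all of it and replaces steepest descent in both regimes.
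2. On the diagonal, the exponent is an affine function of $(\operatorname{Re}z)^2$ and $(\operatorname{Im}z)^2$. The integrable bound on an entire half-plane therefore takes only a few lines.
3. The Poisson limit needs no off-diagonal asymptotics. It follows by comparison with the untruncated kernel.

The argument is uniform in $\tau\in[0,1)$, so neither $\tau_n\to0$ nor $\sigma=0$ needs a separate analysis. It also covers every real $\nu>-1$.

Apart from (1), we use only classical formulas for Laguerre polynomials and Bessel functions, and general facts about point processes. Each is stated where it is used. Throughout, $n$ is large, powers are principal, and $C$ denotes a constant independent of $n$.

## 2. The generating function

Let $L_k^\nu$ be the Laguerre polynomials. Put $P_k(s)=(-\tau)^kL_k^\nu(s/\tau)$, which is understood as $s^k/k!$ when $\tau=0$. The functions
$$\phi_k(z)=\Big(\frac{k!\,W(z)}{\Gamma(k+\nu+1)}\Big)^{1/2}P_k(nz^2)$$
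are orthonormal on the right half-plane. This is known [O, A], and the Appendix gives a short proof. By the Vandermonde formula, the density (1) is proportional to $|\det[\phi_{k-1}(z_j)]|^2$. The points are therefore determinantal with kernel
$$\mathcal K_n(z,z')=\sum_{k=0}^{n-1}\phi_k(z)\overline{\phi_k(z')} .$$
We study it through
$$G(w;z,z')=\sum_{k=0}^\infty w^{-2k}\phi_k(z)\overline{\phi_k(z')},\qquad |w|\ge1 .$$
For $z=x+iy$ and $z'=x'+iy'$, put
$$Q(z)=\frac{x^2}p+\frac{y^2}q,\quad X=\frac{z+\bar z'}2,\quad Y=\frac{z-\bar z'}{2i},\quad 
\Delta=1-\frac{\tau^2}{w^2},\quad U=\frac{Nz\bar z'}{w\Delta}.$$
If $w=Re^{i\theta}$ with $R\ge1$ and $|\theta|\le\pi/2$, then
$$w\Delta=(R-\tau^2/R)\cos\theta+i(R+\tau^2/R)\sin\theta\tag{3}$$
has nonnegative real part.

**Lemma.** *Suppose $x,x'\ge\frac12$, $|\arg(z\bar z')|\le\frac\pi4$, $1\le|w|\le2$ and $\operatorname{Re}w\ge0$. Then*
$$G(w;z,z')=\frac{NH}{\pi\sqrt{pq\Delta}}\exp\Big\{N\Big[\frac{X^2}{w+\tau}+\frac{Y^2}{w-\tau}-\frac{Q(z)+Q(z')}2\Big]\Big\},\tag{4}$$
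*where, with implied constants depending only on $\nu$,*
$$H=\Big(\frac{w\,|zz'|}{z\bar z'}\Big)^{\nu+1/2}\Big(1+O(N^{-1})+O(e^{-2\operatorname{Re}U})\Big).\tag{5}$$

*Proof.* The Hardy–Hille formula [DLMF, 18.18.27] states that, for $|\rho|<1$,
$$\sum_{k\ge0}\frac{k!\,\rho^kL_k^\nu(s)L_k^\nu(s')}{\Gamma(k+\nu+1)}
=\frac{e^{-(s+s')\rho/(1-\rho)}}{(1-\rho)^{\nu+1}}\,\frac{I_\nu(V)}{(V/2)^{\nu}},\qquad V^2=\frac{4ss'\rho}{(1-\rho)^2}.$$
Take $s=nz^2/\tau$, $s'=n\bar z'^2/\tau$ and $\rho=\tau^2/w^2$. Since $z^2+\bar z'^2=2(X^2-Y^2)$, we get
$$G=\frac{\sqrt{W(z)W(z')}}{\Delta^{\nu+1}}\,\frac{I_\nu(U)}{(U/2)^\nu}\,\exp\Big(-\frac{N\tau(X^2-Y^2)}{w^2-\tau^2}\Big).$$
For $\tau=0$ this identity is just the power series of $I_\nu$.

We have $|U|\ge N/12$, and $|\arg U|\le3\pi/4$ by (3). The large-argument formulas [DLMF, 10.40.2, 10.40.5] give
$$K_\nu(r)=\sqrt{\frac\pi{2r}}\,e^{-r}\big(1+O(r^{-1})\big),\qquad 
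I_\nu(U)=\frac{e^U}{\sqrt{2\pi U}}\big(1+O(|U|^{-1})+O(e^{-2\operatorname{Re}U})\big).$$
By the first of these,
$$W(z)=\sqrt{\frac2{\pi pq}}\,N^{3/2}n^\nu|z|^{2\nu+1}e^{-NQ(z)}\big(1+O(N^{-1})\big).$$
Insert these expressions for $W$ and $I_\nu$. Since $z\bar z'=X^2+Y^2$, the exponents combine as
$$U-\frac{N\tau(X^2-Y^2)}{w^2-\tau^2}=\frac{NX^2}{w+\tau}+\frac{NY^2}{w-\tau}.$$
This gives (4) and (5). ∎

## 3. One integral for both regimes

Define
$$\varepsilon=N^{-1/3},\ \ \ell=1\quad\text{in case (i)},\qquad\quad 
\varepsilon=\sqrt{\frac{pL}{2Nq}},\ \ \ell=\sqrt L\quad\text{in case (ii)}.$$
In both cases $\varepsilon$, $a$, $b$ and $c-p$ tend to $0$, and $N(q+\varepsilon)\varepsilon^2\ge\ell^2/2$.

From now on $z=c+a\xi+ib\eta$ and $z'=c+a\xi'+ib\eta'$. The process $Z_n$ has kernel $M_n(\zeta,\zeta')=ab\,\mathcal K_n(z,z')$. We integrate over the half circle
$$w=e^{\varepsilon\lambda}=Re^{i\theta},\qquad \lambda=1+it,\qquad R=e^\varepsilon,\qquad \theta=\varepsilon t\in[-\tfrac\pi2,\tfrac\pi2].$$
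Since $w^N/(w^2-1)=\sum_{j=-\infty}^{n-1}w^{2j}$, termwise integration gives
$$\mathcal K_n(z,z')=\frac1\pi\int_{-\pi/2}^{\pi/2}G(w;z,z')\frac{w^N}{w^2-1}\,d\theta .$$
By the Lemma, this becomes
$$M_n(\zeta,\zeta')=\frac1{2\pi}\int_{|t|\le\pi/(2\varepsilon)}J(\lambda)\,H\,e^{E(\lambda)}\,dt,\tag{6}$$
where
$$J(\lambda)=\frac{Nab}{\pi\sqrt{pq\Delta}}\cdot\frac{2\varepsilon}{w^2-1},\qquad 
E(\lambda)=N\Big[\varepsilon\lambda+\frac{X^2}{w+\tau}+\frac{Y^2}{w-\tau}-\frac{Q(z)+Q(z')}2\Big].$$
When $z'=z$ we have $X=x$ and $Y=y$, and we write the exponent as
$$E_z(\lambda)=N\big[\varepsilon\lambda-x^2f_+(w)-y^2f_-(w)\big],\qquad 
f_\pm(w)=\frac1{1\pm\tau}-\frac1{w\pm\tau}=\frac{w-1}{(1\pm\tau)(w\pm\tau)} .$$

**Behaviour for bounded $t$.** Fix $\zeta,\zeta'$ and let $t$ stay bounded. Then $\Delta\sim p(q+\varepsilon\lambda)$, so $U\sim Np/(q+\varepsilon\lambda)$. Since $|\arg(q+\varepsilon\lambda)|\le|\arg\lambda|$ stays away from $\pi/2$, we have $\operatorname{Re}U\to\infty$. Hence
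$$H\to1,\qquad J(\lambda)\sim\frac{Nab}{\pi p\,\lambda\sqrt{q(q+\varepsilon\lambda)}} .\tag{7}$$

At the edge point $z=p$ we have $E_p(\lambda)=Nh(\varepsilon\lambda)$, where $h(u)=u-p^2f_+(e^u)$. Here $h(0)=0$ and, uniformly in $\tau$ as $u\to0$,
$$h'(u)=\frac{(e^u-1)(e^u-\tau^2)}{(e^u+\tau)^2}=\frac{qu}p+\frac{u^2}{p^2}+O(q|u|^2+|u|^3).$$
Therefore
$$E_p(\lambda)=\frac{Nq\varepsilon^2}{2p}\lambda^2+\frac{N\varepsilon^3}{3p^2}\lambda^3+O\big(N\varepsilon^3(q+\varepsilon)\big).\tag{8}$$

**A bound for all $t$.** From $\operatorname{Re}\frac1{w\pm\tau}=\frac{R\cos\theta\pm\tau}{|w\pm\tau|^2}$ we obtain the key identity
$$\operatorname{Re}f_\pm(w)-f_\pm(R)=\frac{R\,(R\mp\tau)(1-\cos\theta)}{(R\pm\tau)\,|w\pm\tau|^2}.\tag{9}$$
The right side is nonnegative for both signs. For $f_+$ it is at least $(q+\varepsilon)\theta^2/81$, because $R-\tau\ge q+\varepsilon$, $1\le R\le2$ and $1-\cos\theta\ge\theta^2/3$. So there is an absolute constant $\gamma>0$ such that
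$$\operatorname{Re}E_z(\lambda)\le E_z(1)-\gamma\ell^2t^2\qquad\text{for all }x\ge\tfrac12,\ y\in\mathbb R .\tag{10}$$
Both $|\Delta|$ and $|w^2-1|$ are smallest at $\theta=0$, so $|J(\lambda)|\le J(1)$. When $z'=z$, (3) gives $\operatorname{Re}U\ge0$, so $|H|\le C$. Thus, on the diagonal and along the whole half circle,
$$\big|J(\lambda)He^{E_z(\lambda)}\big|\le C\,J(1)\,e^{E_z(1)}e^{-\gamma\ell^2t^2}\qquad\text{for all }x\ge\tfrac12,\ y\in\mathbb R,\tag{11}$$
with $C$ depending only on $\nu$.

## 4. Limits of the kernel

### 4.1 The kernel in case (i)

We show that, for fixed $\zeta,\zeta'$,
$$e^{-iN(y-y')}M_n(\zeta,\zeta')\to\mathcal A_\sigma(\zeta,\zeta').\tag{12}$$
The phase factor cancels in all correlation determinants.

Here $N\varepsilon^3=1$, $q=\sigma_n^2\varepsilon$ and $p\to2$. Also $X=p+\varepsilon^2A_n$ and $Y=\varepsilon^2B_n$, where
$$A_n=\tfrac12\big[\xi+\xi'+i\sigma_n(\eta-\eta')\big],\qquad B_n=\tfrac12\big[\sigma_n(\eta+\eta')-i(\xi-\xi')\big].$$
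Let $A$ and $B$ be their limits. We have $Ny^2/q=\eta^2$ and $\frac Np\big(X^2-\frac{x^2+x'^2}2\big)=iN(y-y')+O(\varepsilon)$. Hence
$$E(\lambda)-iN(y-y')=E_p(\lambda)-N(X^2-p^2)f_+(w)+\frac{\varepsilon B_n^2}{w-\tau}-\frac{\eta^2+\eta'^2}2+O(\varepsilon),\tag{13}$$
with an error that does not depend on $t$. For fixed $t$, (8) shows that (13) converges to
$$\Psi(\lambda)=\frac{\sigma^2\lambda^2}4+\frac{\lambda^3}{12}-A\lambda+\frac{B^2}{\sigma^2+\lambda}-\frac{\eta^2+\eta'^2}2 .$$
By (7), $H\to1$ and $J(\lambda)\to1/(2\pi\lambda\sqrt{\sigma^2+\lambda})$.

To dominate the integrand, note that $|w+\tau|\ge1$, $|w-\tau|\ge\varepsilon$ and $|w-1|\le2\varepsilon|\lambda|$ on the half circle. The second and third terms on the right of (13) are therefore $O(|\lambda|)$. By (10), the first has real part at most $C-\gamma t^2$. To bound $H$, use (3) and $z\bar z'=p^2+O(\varepsilon^2)$:

- If $|\theta|\le\pi/4$, then $\operatorname{Re}(w\Delta)\ge\varepsilon$ and $|w\Delta|\le3$, so $\operatorname{Re}U\ge0$.
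- If $|\theta|\ge\pi/4$, then $\operatorname{Re}(w\Delta)\ge0$ and $|w\Delta|\ge\frac12$, so $\operatorname{Re}U\ge-CN\varepsilon^2=-C/\varepsilon\ge-2C|t|$.

The integrand of (6) is thus bounded by $Ce^{C|t|-\gamma t^2}$. By dominated convergence,
$$e^{-iN(y-y')}M_n(\zeta,\zeta')\to\frac1{4\pi^2}\int_{\mathbb R}\frac{e^{\Psi(\lambda)}}{\lambda\sqrt{\sigma^2+\lambda}}\,dt .\tag{14}$$

To identify this limit, take $\delta=\frac12$ in (2) and substitute $u=\frac{i\lambda}2+r$, $v=\frac{i\lambda}2-r$, with $(t,r)\in\mathbb R^2$. The Jacobian is $1$, the denominator becomes $\lambda$, and the exponent becomes
$$\frac{\sigma^2\lambda^2}4+\frac{\lambda^3}{12}-A\lambda-(\sigma^2+\lambda)r^2-2Br-\frac{\eta^2+\eta'^2}2 .$$
The Gaussian integral over $r$ gives the right side of (14). This proves (12).

### 4.2 The density in case (ii)

The definitions of $a,b,g,\varepsilon$ give the exact relations
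$$\frac{Nq\varepsilon^2}{2p}=\frac L4,\qquad \frac{2Na\varepsilon}p=1,\qquad \frac{Nb^2\varepsilon}{q^2}=1,\qquad \frac{Nab}{\pi pq}=\sqrt L\,e^{L/4-g}.\tag{15}$$
Moreover $N\varepsilon^3\le L^{3/2}\sigma_n^{-3}\to0$ and $\varepsilon/q\le L^{1/2}\sigma_n^{-3}\to0$.

Fix $\zeta$. Since $aL=q\varepsilon$, we have $x-p=a(L/2-g+\xi)=O(\varepsilon)$. For $|t|\le1$, (8) and (15) give
$$\begin{aligned}
E_p(\lambda)&=\tfrac L4\lambda^2+O(N\varepsilon^3),\\
N(x^2-p^2)f_+(w)&=\tfrac2pN(x-p)\varepsilon\lambda\,(1+O(\varepsilon))=\big(\tfrac L2-g+\xi\big)\lambda+O(N\varepsilon^3),\\
Ny^2f_-(w)&=\eta^2\lambda+O(\varepsilon/q).
\end{aligned}$$
Subtracting the last two lines from the first,
$$E_z(\lambda)=-\frac L4-\frac{Lt^2}4+(g-\xi-\eta^2)(1+it)+o(1).$$
Put $t=s/\sqrt L$ with $s$ fixed. By (7) and (15), $J(\lambda)\sim\sqrt L\,e^{L/4-g}$. Since $g/\sqrt L\to0$,
$$L^{-1/2}J(\lambda)e^{E_z(\lambda)}\to e^{-s^2/4-\xi-\eta^2}.\tag{16}$$
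By (11) and the case $s=0$ of (16), the integrand of (6), written in the variable $s$, is bounded by $Ce^{-\gamma s^2}$. As $H\to1$, dominated convergence gives
$$M_n(\zeta,\zeta)\to\frac{e^{-\xi-\eta^2}}{2\pi}\int_{\mathbb R}e^{-s^2/4}\,ds=\frac{e^{-\xi-\eta^2}}{\sqrt\pi}.\tag{17}$$

### 4.3 An integrable bound in both cases

Fix $\xi_0\in\mathbb R$. For large $n$, every $\xi\ge\xi_0$ has $x\ge\frac12$. Integrating (11) gives
$$M_n(\zeta,\zeta)\le C\ell^{-1}J(1)e^{E_z(1)} .$$
Since $x^2\ge c^2+2ca\xi$ and $f_+(R)>0$,
$$E_z(1)\le E_c(1)-\alpha_n\xi-\beta_n\eta^2,$$
where
$$\alpha_n=2Nca\,f_+(R)\sim\frac{2Na\varepsilon}p\to1,\qquad 
\beta_n=Nb^2f_-(R)\sim\frac{Nb^2\varepsilon}{q(q+\varepsilon)}\to\beta .$$
Here $\beta=1/(1+\sigma^2)$ in case (i) and $\beta=1$ in case (ii). The factor $\ell^{-1}J(1)e^{E_c(1)}$ is bounded, by (7) and (8) in case (i), and by (16) at $s=0$, $\zeta=0$ in case (ii). Therefore, for all $n\ge n_0(\xi_0)$,
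$$M_n(\zeta,\zeta)\le C_{\xi_0}\,e^{-(\xi+\beta\eta^2)/2}\qquad(\xi\ge\xi_0,\ \eta\in\mathbb R).\tag{18}$$
By Cauchy–Schwarz, $M_n(\zeta,\zeta')$ is also bounded on compact sets, uniformly for large $n$.

### 4.4 Decorrelation in case (ii)

The width $a$ of the observation window is much smaller than the correlation length $\sqrt{q/N}$. We show that this makes the off-diagonal kernel negligible.

Let $S\subset\mathbb R^2$ be a fixed square and $S_n$ its image in the $z$-plane. This is a rectangle of width $O(a)$ and area $O(ab)$, on which $z-p\to0$ uniformly. Apply the Lemma with $w=1$ and $z,z'\in S_n$. Then $\Delta=pq$, $\operatorname{Re}U>0$, and
$$\operatorname{Re}(X^2)-\tfrac12(x^2+x'^2)=\operatorname{Re}(Y^2)-\tfrac12(y^2+y'^2)=-\tfrac14|z-z'|^2 .$$
Hence $|G(1;z,z')|\le\frac{CN}q\,e^{-N|z-z'|^2/(2pq)}$. Integrating over $y'\in\mathbb R$, and over $x'$ in an interval of length $O(a)$, gives
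$$\sup_{z\in S_n}\int_{S_n}|G(1;z,z')|\,d^2z'\le Ca\sqrt{N/q}\le CL^{-1/2}.\tag{19}$$
Put $m_{jk}=\int_{S_n}\phi_j\overline{\phi_k}\,d^2z$. Then
$$\iint_{S^2}|M_n|^2=\sum_{j,k<n}|m_{jk}|^2\le\sum_{j<n}\sum_{k\ge0}|m_{jk}|^2
=\iint_{S_n^2}\mathcal K_n(z,z')\,\overline{G(1;z,z')}\,d^2z\,d^2z' .$$
Termwise integration is allowed because $\sum_k|\phi_k(z)|^2=G(1;z,z)$ is bounded on $S_n$. By §4.3, $|\mathcal K_n|\le C/(ab)$ on $S_n^2$. So (19) yields
$$\iint_{S^2}|M_n|^2\le CL^{-1/2}\to0 .\tag{20}$$

## 5. Proof of the theorem

The remaining step is standard; compare [B, Lemma 2.1]. Related uses of the Hilbert–Schmidt norm for Gumbel limits appear in [CESX, MM].

The limit process in (i) exists by the Macchi–Soshnikov theorem [S, Theorem 3]: a Hermitian, locally trace class kernel whose operator lies between $0$ and the identity defines a determinantal process. The kernel $\mathcal A_\sigma$ has these properties because it is continuous and, by (12) and §4.3, is a locally bounded pointwise limit of orthogonal projection kernels.

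Let $\chi:\mathbb R^2\to[0,1]$ be measurable and supported in a half-plane $\{\xi\ge\xi_0\}$. By inclusion–exclusion,
$$\mathbb E\prod_{\zeta\in Z_n}(1-\chi(\zeta))=\sum_{m\ge0}\frac{(-1)^m}{m!}\int\det[M_n(\zeta_i,\zeta_j)]_{i,j=1}^m\prod_{i=1}^m\chi(\zeta_i)\,d^2\zeta_i .\tag{21}$$
The matrices are positive semidefinite, so Hadamard's inequality bounds each determinant by $\prod_iM_n(\zeta_i,\zeta_i)$. By (18), the $m$-th integrand has a majorant independent of $n$, with integral at most $C^m$. We may therefore pass to the limit under the sum and the integrals.

In case (i), the determinants converge to $\det[\mathcal A_\sigma(\zeta_i,\zeta_j)]$ by (12). So (21) converges to the corresponding expectation for the process with kernel $\mathcal A_\sigma$.

In case (ii), (20) shows that every subsequence has a further subsequence along which $M_n(\zeta,\zeta')\to0$ for almost every $(\zeta,\zeta')$. Along it, by (17), the determinants converge almost everywhere to $\prod_i\pi^{-1/2}e^{-\xi_i-\eta_i^2}$. Hence the full sequence (21) converges to
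$$\exp\Big(-\int\chi(\zeta)\,\pi^{-1/2}e^{-\xi-\eta^2}\,d^2\zeta\Big),$$
which is the corresponding expectation for the Poisson process.

Taking $\chi=1-e^{-\psi}$, with $\psi\ge0$ continuous and compactly supported, gives convergence of Laplace functionals. This is equivalent to weak convergence of the point processes [K, Theorem 16.16]. Taking $\chi=\mathbf 1_{\{\xi>\xi_0\}}$ gives convergence of $F_n(\xi_0)$ to the last particle distribution of the limit process. In case (ii) this equals $e^{-e^{-\xi_0}}$. ∎

## Appendix: orthonormality of the $\phi_k$

We write the weight as a mixture of Gaussians. The same device is used in [AB, §3] for $\nu=0,1$, followed by an induction. The version below treats all $\nu>-1$ at once.

Put $D=pq$. The standard integral for $K_\nu$ [DLMF, 10.32.10], after a change of variable, reads
$$2(D|s|)^\nu K_\nu(2|s|/D)=\int_0^\infty r^{\nu-1}e^{-r/D^2-|s|^2/r}\,dr .$$
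So the substitution $s=nz^2$ turns $W(z)\,d^2z$ into $\mu(s)\,d^2s$ on $\mathbb C$, where
$$\mu(s)=\frac{e^{\tau(s+\bar s)/D}}{\pi D^{\nu+1}}\int_0^\infty r^{\nu-1}e^{-r/D^2-|s|^2/r}\,dr .$$
The Laguerre generating function [DLMF, 18.12.13] gives
$$\Pi_u(s):=\sum_{k\ge0}P_k(s)u^k=(1+\tau u)^{-\nu-1}e^{su/(1+\tau u)} .$$
For small $u,v$, put $\kappa_u=\frac\tau D+\frac u{1+\tau u}=\frac{\tau+u}{D(1+\tau u)}$. Then
$$\int_{\mathbb C}e^{-|s|^2/r+\kappa_us+\kappa_v\bar s}\,d^2s=\pi re^{r\kappa_u\kappa_v},\qquad 
D^{-2}-\kappa_u\kappa_v=\frac{1-uv}{D(1+\tau u)(1+\tau v)} .$$
Consequently
$$\int_{\mathbb C}\Pi_u(s)\Pi_v(\bar s)\mu(s)\,d^2s
=\frac{\int_0^\infty r^\nu e^{-r(D^{-2}-\kappa_u\kappa_v)}\,dr}{[D(1+\tau u)(1+\tau v)]^{\nu+1}}
=\frac{\Gamma(\nu+1)}{(1-uv)^{\nu+1}} .$$
The weight $\mu$ is integrable and decays exponentially. This justifies Fubini's theorem and differentiation at $u=v=0$. Comparing coefficients of $u^jv^k$ gives
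$$\int_{\mathbb C}P_j(s)\overline{P_k(s)}\,\mu(s)\,d^2s=\frac{\Gamma(k+\nu+1)}{k!}\,\delta_{jk},$$
as required. ∎

## References

[A] G. Akemann, The complex Laguerre symplectic ensemble of non-Hermitian matrices, *Nucl. Phys. B* 730 (2005), 253–299.

[AB] G. Akemann and M. Bender, Interpolation between Airy and Poisson statistics for unitary chiral non-Hermitian random matrix ensembles, *J. Math. Phys.* 51 (2010), 103524. arXiv:1003.4222.

[ADM] G. Akemann, M. Duits and L. D. Molag, The elliptic Ginibre ensemble: a unifying approach to local and global statistics for higher dimensions. arXiv:2203.00287.

[AmB] Y. Ameur and S.-S. Byun, Almost-Hermitian random matrices and bandlimited point processes. arXiv:2101.03832.

[B] M. Bender, Edge scaling limits for a family of non-Hermitian random matrix ensembles, *Probab. Theory Related Fields* 147 (2010), 241–271. arXiv:0808.2608.

[BN] S.-S. Byun and K. Noda, Scaling limits of complex and symplectic non-Hermitian Wishart ensembles. arXiv:2402.18257.

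[CESX] G. Cipolloni, L. Erdős, D. Schröder and Y. Xu, Directional extremal statistics for Ginibre eigenvalues, *J. Math. Phys.* 63 (2022), 103303.

[DLMF] *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.

[K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[MM] Y. Ma and X. Meng, Deviation probabilities and sharp Berry–Esseen bound for rightmost eigenvalue of large non-Hermitian chiral random matrices. arXiv:2601.09204.

[O] J. C. Osborn, Universal results from an alternate random matrix model for QCD with a baryon chemical potential, *Phys. Rev. Lett.* 93 (2004), 222001.

[S] A. Soshnikov, Determinantal random point fields, *Russian Math. Surveys* 55 (2000), 923–975.
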